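\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Sampling by counting dimensions]{Sampling of real multivariate
polynomials by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman and Ortega-Cerd\`a proved that sampling sets for polynomials of large
degree on a real algebraic variety are asymptotically at least as dense as the
weighted equilibrium measure. We derive their theorem from the
equidistribution of Fekete points by a dimension count, whose only analytic
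ingredient is the Weierstrass approximation theorem. The proof uses no optimal
transport, dual frames, Toeplitz operators or off-diagonal kernel estimates.
It also shows that the moderate growth hypothesis of the original theorem can
be dropped, and that the sampling constants may grow subexponentially with the
degree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A space of functions of dimension $N$ cannot be recovered from fewer than $N$
samples. Landau \cite{la} showed that for band-limited functions this
principle becomes local once the recovery is required to be stable: every
large region must contain its share of the sampling points. Similar statements
hold for trigonometric polynomials \cite{os} and for spherical harmonics
\cite{ma}, where the share of a region is proportional to its volume. Berman
and Ortega-Cerd\`a \cite{bo} found the general form of the principle for real
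polynomials, in which the volume is replaced by the equilibrium measure of
pluripotential theory. The purpose of this paper is to show that their local
statement can be proved in the same way as the global one, by counting linear
conditions.

\subsection{The present setting}
Let $M\subset\R^m$ be a real algebraic variety of dimension $n\ge1$, possibly
singular or non-compact. Let $H_k$ be the space of restrictions to $M$ of the
real polynomials of degree at most $k$, and let $N_k=\dim H_k$. A finite
measure $\mu$ with compact support $K\subset M$ and a continuous function
$\phi$ on $M$ define
\[
\|p\|_2^2:=\int_K p^2e^{-k\phi}\,d\mu,\qquad p\in H_k.
\]
We assume that $\mu$ is \emph{non-degenerate}, which means that this is a
norm. We write $K_k(x,y)$ for the reproducing kernel and
$B_k(x):=K_k(x,x)e^{-k\phi(x)}$ for the Bergman function. The pair
$(\mu,\phi)$ has the \emph{Bernstein--Markov property} if
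\begin{equation}\label{BM}
\max_K B_k=e^{o(k)}.
\end{equation}
The normalized equilibrium measure of $(K,\phi)$ is denoted by $\mu_{eq}$. It
is defined when $K$ is non-pluripolar, and this is understood whenever
$\mu_{eq}$ appears (see Section~\ref{sec:fekete}).

Given sets $\Lambda_k\subset M$, put
\[
\|p\|_\Lambda^2:=\sum_{\lambda\in\Lambda_k}
\frac{p(\lambda)^2}{K_k(\lambda,\lambda)}.
\]
The sequence $\Lambda_k$ is \emph{sampling with constants $C_k$} if
\begin{equation}\label{samp}
C_k^{-1}\|p\|_2^2\le\|p\|_\Lambda^2\le C_k\|p\|_2^2,\qquad p\in H_k.
\end{equation}
The points of $\Lambda_k$ are not required to lie in $K$, or even in a fixed
bounded set. Our main result is the following.

\begin{thm}\label{main}
Let $(\mu,\phi)$ be non-degenerate and have the Bernstein--Markov property. If
$\Lambda_k$ is sampling with constants $C_k=e^{o(k)}$, then
\begin{equation}\label{nyquist}
\liminf_{k\to\infty}\frac{\#(\Lambda_k\cap U)}{N_k}\ge\mu_{eq}(U)
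\end{equation}
for every open set $U\subset\R^m$. Consequently
\begin{equation}\label{weak}
\liminf_{k\to\infty}\frac1{N_k}\sum_{\lambda\in\Lambda_k}\delta_\lambda
\ge\mu_{eq}
\end{equation}
in the weak topology, that is, when tested against any continuous function
$f\ge0$.
\end{thm}

The main theorem of Berman and Ortega-Cerd\`a \cite[Theorem~1]{bo} is
\eqref{weak} under two further hypotheses: the constants $C_k$ are bounded,
and the kernel has \emph{moderate growth}, $K_{k+1}(x,x)\le CK_k(x,x)$ on $K$.

\subsection{Compact varieties with a volume form}
In the following case the normalization in \eqref{samp} becomes explicit. The
statement is due to Berman and Ortega-Cerd\`a \cite[Theorem~2]{bo}, and we
include a short proof of it as well.

\begin{thm}\label{compact}
Let $M$ be non-singular and compact, let $\mu$ be a volume form on $M$ and let
$\phi=0$. Then $C^{-1}k^n\le K_k(x,x)\le Ck^n$ for all $x\in M$ and $k\ge1$.
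In particular, every sampling sequence satisfies \eqref{nyquist}.
\end{thm}

\subsection{Interpolating sequences}
We call $\Lambda_k$ \emph{interpolating with constants $C_k$} if every real
function on $\Lambda_k$ is the restriction of some $p\in H_k$ with
$\|p\|_2^2\le C_k\|p\|_\Lambda^2$. This holds when the normalized reproducing
kernels at the points of $\Lambda_k$ form a Riesz sequence with lower bound
$1/C_k$. Running the proof of Theorem~\ref{main} in the opposite direction
gives the companion inequality.

\begin{thm}\label{interp}
Let $(\mu,\phi)$ be as in Theorem~\ref{main}. If $\Lambda_k$ is interpolating
with constants $C_k=e^{o(k)}$, then for every compact set $E\subset\R^m$
\[
\limsup_{k\to\infty}\frac{\#(\Lambda_k\cap E)}{N_k}\le\mu_{eq}(E).
\]
\end{thm}

For bounded constants this was proved in \cite{bo} for volume forms on compact
varieties, and in \cite{amo} for smooth convex domains.

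\subsection{Discussion of the proof of Theorem~\ref{main}}
The proof in \cite{bo} starts from the convergence
\begin{equation}\label{bergman}
N_k^{-1}B_k\,\mu\longrightarrow\mu_{eq}
\end{equation}
of Berman, Boucksom and Witt Nystr\"om \cite[Theorem~B]{bbw}. Following
\cite{no,lo}, it uses the canonical dual frame to build a signed transport
plan from the measure on the left to a measure carried by $\Lambda_k$. The
cost of the plan is controlled by an off-diagonal estimate for $K_k(x,y)$,
which comes from traces of Toeplitz operators. Moderate growth is used in
order to apply \eqref{samp} to a polynomial of degree $k+1$.

We compare $\Lambda_k$ with the Fekete points instead. Let $V$ be a slightly
smaller open set than $U$. If $\Lambda_k$ has too few points in $U$, then some
non-zero polynomial $p$, of degree a little less than $k$, vanishes at the
sampling points in $U$ and at the Fekete points outside $V$. The second
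condition forces $p$ to be large somewhere in $V$. We spend the unused degree
on a factor which is at least $1$ on $V$ and exponentially small away from
$U$. The product is still large, but all its samples are tiny, and this
contradicts \eqref{samp}. The real structure enters only through the existence
of the factor.

The complete proof consists of Proposition~\ref{fekete}, Lemma~\ref{cutoff}
and Section~\ref{sec:proof}. Like the proof in \cite{bo}, it relies on
\cite{bbw} to recognize a limit as $\mu_{eq}$; the comparison with $\Lambda_k$
involves no pluripotential theory. It makes no difference which of the two
convergence theorems of \cite{bbw} is taken as the input. In
Section~\ref{sec:bergman} we show that the same few lines also derive
Theorem~\ref{main} from \eqref{bergman}.

\subsection{Further relations to previous results}
Several ingredients have a history. Choosing a function that vanishes at the
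sampling points of a region goes back to Landau \cite{la}, and the direct
comparison of a sampling set with an interpolating set to Ramanathan and
Steger \cite{rs}. Fekete points were related to sampling in \cite{mo,lo},
where a small fraction of the degree is also traded for a localizing factor.
Multiplication by a fixed polynomial maps all but $o(N_k)$ dimensions of $H_k$
into $H_k$. This fact lies behind the off-diagonal estimate of \cite{bo} and,
in one variable, the work of Simon \cite{si}. What we add is the observation
that the sampling inequality can be applied directly to the localized
polynomial, so that the kernel does not have to be localized at all. For
localization of kernels, and density theorems based on it, see
\cite{fi,fghkr}.

The closest short argument known to us is that of Bos, Calvi, Levenberg,
Sommariva and Vianello \cite{bclsv}, who extract asymptotically Fekete points
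from weakly admissible meshes. Combined with \cite{bbw}, it yields
\eqref{weak} when $M=\R^m$, $\phi=0$ and $\Lambda_k\subset K$. It does not
apply as it stands in general, because $B_k(\lambda)$ can be exponentially
small in the presence of a weight and $\Lambda_k$ can leave every compact set
(Section~\ref{sec:line}). For sampling sets with $N_k+o(N_k)$ points in a
symmetric convex body, Huang \cite{hu} has recently deduced equidistribution
from the convergence criterion of \cite{bbw}.

\section{Pluripotential theory and polynomial cut-off functions}

\subsection{Setup}
Let $X\subset\C^m$ be the Zariski closure of $M$ and $\bar X$ its closure in
$\P^m$. The sequence $N_k$ is the Hilbert function of $\bar X$, so
\begin{equation}\label{hilbert}
N_k\sim\deg(X)\,k^n/n!\,.
\end{equation}
Besides $\|p\|_2$ and $\|p\|_\Lambda$ we use the norm
\[
\|p\|_\infty:=\max_K|p|e^{-k\phi/2},\qquad p\in H_k.
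\]
All three are always taken at level $k$, even when $p$ has smaller degree.
Since $K_k(x,x)$ is the maximum of $p(x)^2/\|p\|_2^2$ over
$H_k\setminus\{0\}$, we have
\begin{equation}\label{norms}
\|p\|_2^2\le\mu(K)\,\|p\|_\infty^2,\qquad
\|p\|_\infty^2\le\bigl(\max_KB_k\bigr)\|p\|_2^2 .
\end{equation}

\subsection{The equilibrium measure and Fekete points}\label{sec:fekete}
Consider the plurisubharmonic functions $\psi$ on $X$ with
$\psi\le\log(1+|z|^2)+O(1)$ and $\psi\le\phi$ on $K$. Let $\phi_K^*$ be the
upper semicontinuous regularization of their supremum. It is finite provided
that $K$ is non-pluripolar in every irreducible component of $X$, and then
$\mu_{eq}$ is the Monge--Amp\`ere measure $(dd^c\phi_K^*)^n$, normalized to
have mass one. It is supported on $K$. If $\bar X$ is singular, these objects
are formed as usual on a resolution $\pi:Y\to\bar X$, with the line bundle
$L=\pi^*\mathcal O(1)$, and the measure is pushed forward by $\pi$.

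We quote the following result, in which our weight is twice that of
\cite{bbw}.

\begin{thmA}[{\cite[Theorem~A]{bbw}}]
Let $L$ be a big line bundle on a connected compact complex manifold $Y$, let
$K'\subset Y$ be compact and non-pluripolar, and let $\phi$ be the weight of a
continuous metric on $L|_{K'}$. For each $k$ take a basis $s_1,\dots,s_{D_k}$
of $H^0(Y,kL)$ and a \emph{Fekete configuration}, that is, points
$y_1,\dots,y_{D_k}\in K'$ maximizing
\[
\bigl|\det\bigl(s_i(y_l)e^{-k\phi(y_l)/2}\bigr)\bigr|.
\]
Then $D_k^{-1}\sum_l\delta_{y_l}$ converges weakly to the normalized
equilibrium measure of $(K',\phi)$.
\end{thmA}

We need two standard properties of these points.

\begin{prop}\label{fekete}
There are finite sets $F_k\subset K$ and numbers $D_k=O(k^n)$ such that
\begin{itemize}
\item[(a)] $\|p\|_\infty\le D_k\max_{F_k}|p|e^{-k\phi/2}$ for every
$p\in H_k$;
\item[(b)] $\limsup_k\#(F_k\cap S)/N_k\le\mu_{eq}(S)$ for every closed set
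$S\subset\R^m$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $X$ is irreducible. Apply Theorem~A to $Y$ and $L$ as
above, with $K'=\pi^{-1}(K)$, and let $F_k=\{\pi(y_1),\dots,\pi(y_{D_k})\}$.
Since $L$ is nef with $L^n=\deg X$, it is big and $D_k\sim N_k$. Thus (b)
follows from the weak convergence.

Over $X$ we regard sections of $kL$ as functions. The maximal determinant is
non-zero, because no non-zero section vanishes on $K'$. Hence there are
sections $\ell_i$ with $\ell_i(y_l)e^{-k\phi(y_l)/2}=\delta_{il}$. By Cramer's
rule, $\ell_i(y)e^{-k\phi(y)/2}$ is the determinant with $y$ in place of
$y_i$, divided by the maximal one. It therefore has modulus at most $1$ on
$K'$. Every $p\in H_k$ pulls back to the section
$\sum_ip(y_i)e^{-k\phi(y_i)/2}\ell_i$, which gives (a).

If $X$ is reducible, take the union of the sets obtained from its components
and the largest of the numbers $D_k$. The components of dimension less than
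$n$ contribute $o(N_k)$ points. The others contribute in proportion to their
degrees, as they do to $\mu_{eq}$.
\end{proof}

\subsection{Polynomial cut-off functions}
A polynomial cannot be small on the whole complement of a bounded set. It is
enough for us that it be dominated there by a second polynomial which is small
on $K$.

\begin{lem}\label{cutoff}
Let $E\subset U\subset\R^m$, with $E$ compact and $U$ open. There are real
polynomials $u$ and $v$ such that
\[
u\ge1\ \text{ on }E,\qquad |u|\le v\ \text{ on }\R^m\setminus U,\qquad
0\le v\le\tfrac12\ \text{ on }K.
\]
\end{lem}

\begin{proof}
After a dilation, $K\cup E\subset\{|x|\le\frac12\}$. The compact sets $E$ and
$\{|x|\le2\}\setminus U$ are disjoint, so the Weierstrass theorem gives a
polynomial $u$ with $u\ge1$ on the first and $|u|\le\frac14$ on the second.
Choose an integer $r\ge1$ so large that $|u(x)|\le|x|^{2r}$ for $|x|\ge2$, and
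put $v=\frac14+|x|^{2r}$.
\end{proof}

\section{Sampling and interpolation}

\subsection{Sampling on a real variety}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{BM}, \eqref{samp} and \eqref{norms} there are numbers
$A_k=e^{o(k)}$ such that
\begin{equation}\label{equiv}
A_k^{-1}\|q\|_\infty\le\|q\|_\Lambda\le A_k\|q\|_\infty,\qquad q\in H_k.
\end{equation}
Let $V$ be an open set whose closure $E$ is a compact subset of $U$. Take $u$
and $v$ from Lemma~\ref{cutoff}, and let $d\ge1$ bound their degrees. Fix
$0<\delta<1/d$ and put $j=\lfloor\delta k\rfloor$.

Suppose that $p\in H_{k-jd}$ vanishes on $F_k\setminus V$ and on
$\Lambda_k\cap U$. Then $u^jp$ and $v^jp$ belong to $H_k$, and
\[
|p|\le|u^jp|\ \text{ on }F_k,\qquad
|u^jp|\le|v^jp|\ \text{ on }\Lambda_k,\qquad
|v^jp|\le2^{-j}|p|\ \text{ on }K.
\]
Combining these three inequalities with Proposition~\ref{fekete}(a) and
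\eqref{equiv}, we get
\[
\begin{split}
\|p\|_\infty&\le D_k\|u^jp\|_\infty\le D_kA_k\|u^jp\|_\Lambda
\le D_kA_k\|v^jp\|_\Lambda\\
&\le D_kA_k^2\|v^jp\|_\infty\le D_kA_k^2\,2^{-j}\|p\|_\infty .
\end{split}
\]
Since $D_kA_k^2=e^{o(k)}$, the factor $D_kA_k^22^{-j}$ is less than $1$ for
all large $k$, and then $p=0$. So the number of conditions imposed on $p$ is
at least the dimension of the space:
\[
\#(\Lambda_k\cap U)+\#(F_k\setminus V)\ge N_{k-jd}.
\]
Divide by $N_k$. By \eqref{hilbert} and Proposition~\ref{fekete}(b),
\[
\liminf_{k\to\infty}\frac{\#(\Lambda_k\cap U)}{N_k}
\ge(1-\delta d)^n-\mu_{eq}(\R^m\setminus V).
\]
As $\delta\to0$ the right-hand side tends to $\mu_{eq}(V)$, and letting $V$
increase to $U$ gives \eqref{nyquist}.

Finally, let $f\ge0$ be continuous. The sets $\{f>t\}$ are open, so Fatou's
lemma and \eqref{nyquist} give
\[
\begin{split}
\liminf_{k\to\infty}\frac1{N_k}\sum_{\lambda\in\Lambda_k}f(\lambda)
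&=\liminf_{k\to\infty}\int_0^\infty
\frac{\#(\Lambda_k\cap\{f>t\})}{N_k}\,dt\\
&\ge\int_0^\infty\mu_{eq}(\{f>t\})\,dt=\int f\,d\mu_{eq},
\end{split}
\]
which is \eqref{weak}.
\end{proof}

\begin{remark}
The values $K_k(\lambda,\lambda)$ played no role. The theorem holds with
arbitrary positive weights in the definition of $\|p\|_\Lambda$.
\end{remark}

\subsection{A variant with the Bergman function}\label{sec:bergman}
The same estimate compares $\Lambda_k$ with $B_k\,\mu$ at each fixed degree,
without the Bernstein--Markov property.

\begin{prop}\label{variant}
Let $E,U,u,v$ be as in Lemma~\ref{cutoff}, and let $d$ bound the degrees of
$u$ and $v$. If \eqref{samp} holds and $j\ge0$ is an integer with $jd\le k$,
then
\[
\int_EB_k\,d\mu\le\#(\Lambda_k\cap U)+(N_k-N_{k-jd})+4^{-j}C_k^2N_k .
\]
\end{prop}

\begin{proof}
Let $W$ be the space of those $p\in H_{k-jd}$ that vanish on
$\Lambda_k\cap U$. For $p\in W$,
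\[
\int_Ep^2e^{-k\phi}d\mu\le\|u^jp\|_2^2\le C_k\|u^jp\|_\Lambda^2
\le C_k\|v^jp\|_\Lambda^2\le4^{-j}C_k^2\|p\|_2^2 .
\]
Write $B_k=\sum_ip_i^2e^{-k\phi}$ with an orthonormal basis of $H_k$ extending
one of $W$. Each $p_i\in W$ contributes at most $4^{-j}C_k^2$ to
$\int_EB_k\,d\mu$. The other basis vectors contribute at most $1$ each, and
their number is at most $\#(\Lambda_k\cap U)+N_k-N_{k-jd}$.
\end{proof}

Take $E=\bar V$ and $j=\lfloor\delta k\rfloor$ as before. Dividing by $N_k$
and using \eqref{bergman}, we recover Theorem~\ref{main} from exactly the
input used in \cite{bo}.

\subsection{Interpolation on a real variety}

\begin{proof}[Proof of Theorem~\ref{interp}]
Since $\#\Lambda_k\le N_k$, we have $\|q\|_\Lambda^2\le N_k\|q\|_2^2$ on
$H_k$. Let $W$ consist of the interpolants of least $L^2$-norm for data
supported in $\Lambda_k\cap E$. It is a linear space of dimension
$\#(\Lambda_k\cap E)$. By \eqref{BM} and \eqref{norms} there are
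$A_k=e^{o(k)}$ such that
\[
\|q\|_\Lambda\le A_k\|q\|_\infty\ \text{ on }H_k,\qquad
\|p\|_\infty\le A_k\|p\|_\Lambda\ \text{ on }W.
\]
Let $U$ be the open $\epsilon$-neighborhood of $E$, and choose
$u,v,d,\delta,j$ for the pair $E\subset U$ as in Section~\ref{sec:proof}. If
$p\in W\cap H_{k-jd}$ vanishes on $F_k\cap U$, then $|p|\le|u^jp|$ on
$\Lambda_k$ and $|u^jp|\le|v^jp|$ on $F_k$. Hence
\[
\|p\|_\infty\le A_k\|u^jp\|_\Lambda\le A_k^2\|u^jp\|_\infty
\le A_k^2D_k\|v^jp\|_\infty\le A_k^2D_k2^{-j}\|p\|_\infty,
\]
and $p=0$ for large $k$. It follows that
\[
\#(\Lambda_k\cap E)\le\#(F_k\cap U)+N_k-N_{k-jd}.
\]
Divide by $N_k$, apply Proposition~\ref{fekete}(b) to $\bar U$, and let first
$\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{Sampling on compact varieties}

\begin{proof}[Proof of Theorem~\ref{compact}]
For the upper bound we use the tangential Markov inequality of Bos, Levenberg,
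Milman and Taylor \cite{blmt}: on a smooth compact algebraic submanifold of
$\R^m$ there is a constant $c$ such that
$\max_M|\nabla_tp|\le ck\max_M|p|$ for all $p\in H_k$, where $\nabla_t$ is the
tangential gradient. Thus $|p|\ge\frac12\|p\|_\infty$ on the geodesic ball of
radius $1/(2ck)$ around a point where $|p|$ is maximal. This gives
$\|p\|_\infty^2\lesssim k^n\|p\|_2^2$, that is, $K_k(x,x)\lesssim k^n$.

For the lower bound we test with a peaking polynomial of a familiar kind
(compare \cite{kl}). After a dilation, $M$ has diameter at most $1$. Let $r$
be the largest odd integer with $n(r-1)\le k$, so that $r\ge k/(2n)$. The
formula $g(\sin\theta)=\sin(r\theta)/(r\sin\theta)$ defines an even polynomial
$g$ of degree $r-1$, with $g(0)=1$ and $|g(t)|\le\min\{1,1/(rt)\}$ for
$0<t\le1$. Hence $p(y)=g(|y-x|)^n$ belongs to $H_k$ and $p(x)=1$. A ball of
radius $t$ has $\mu$-measure $O(t^n)$, so summing over dyadic shells gives
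\[
\|p\|_2^2\lesssim r^{-n}+\sum_{i\ge0}2^{-2ni}\bigl(2^{i+1}/r\bigr)^n
\lesssim k^{-n}.
\]
Therefore $K_k(x,x)\gtrsim k^n$.

The support $K=M$ is non-pluripolar, being a totally real submanifold of
maximal dimension in $X$. The measure $\mu$ is non-degenerate, and the upper
bound implies \eqref{BM}. So Theorem~\ref{main} applies.
\end{proof}

\subsection{Unbounded sampling sequences on the line}\label{sec:line}
If the sets $\Lambda_k$ stay in a fixed bounded set, the proof of
Theorem~\ref{main} works with the constant $\frac12$ in place of $v$. A
classical construction shows that this cannot be assumed.

Let $M=\R$ and $\phi=0$, let $q_k$ be the orthonormal polynomials of $\mu$,
and choose any point $a_k$ outside the convex hull of $K$. Then
$q_k(a_k)\ne0$, and the polynomial
\[
q_k(a_k)\,q_{k+1}(x)-q_{k+1}(a_k)\,q_k(x)
\]
has $k+1$ distinct real zeros \cite[Theorem~3.3.4]{sz}, one of which is $a_k$.
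Let $\Lambda_k$ be the set of these zeros. The quotient $q_{k+1}/q_k$ is
constant on $\Lambda_k$, so the Christoffel--Darboux formula shows that the
reproducing kernels at its points are mutually orthogonal. Thus \eqref{samp}
holds with $C_k=1$, however fast $a_k$ tends to infinity.

\end{document}
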